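\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the Complexity of First-Order Model Checking on Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parameterized complexity of deciding whether a first-order sentence holds in a finite group given by its multiplication table. Grohe raised this question for finite algebraic structures, and Bova \& Martin (CSL 2015) proved fixed-parameter tractability for Abelian groups. We first give a Weisfeiler--Leman-style coloring that extends tractability to every class of groups whose commuting probability is bounded away from zero.

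Our main result is a dichotomy. Take a class of finite groups that is closed under subgroups and quotients, and that has bounded exponent or is closed under direct products. Assuming the Exponential Time Hypothesis, model checking on the class is fixed-parameter tractable if and only if its commuting probability is bounded away from zero. In particular, the problem is not fixed-parameter tractable on all finite groups. The lower bound builds on an idea of Grochow \& Levet (GandALF 2023), by which one pebble serves all the factors of a direct product at once. It also holds for groups without Abelian normal subgroups.
\end{abstract}

\section{Introduction}

A first-order sentence with $v$ variables can be evaluated on a structure of size $n$ in time $n^{O(v)}$. Algorithmic meta-theorems identify classes of structures on which the exponent can be made independent of the sentence. On such a class, model checking is \emph{fixed-parameter tractable} (FPT): a sentence $\varphi$ can be evaluated in time $f(|\varphi|)\,n^{O(1)}$. For classes of graphs closed under subgraphs the boundary is known. Under standard assumptions, the tractable classes are the nowhere dense ones \cite{GKS}.

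In his survey of the area, Grohe \cite{Grohe} asked for the complexity of model checking on finite algebraic structures, such as groups. Bova \& Martin \cite{BM} showed that the problem is FPT on Abelian groups. To our knowledge, it has remained open whether it is FPT on all finite groups. Neither side of the theory for graphs carries over. Any two elements of a group occur together in the multiplication relation, so locality arguments do not apply. On the other hand, there are only $2^{O(\log^3 n)}$ groups of order at most $n$ \cite{Pyber}, too few to encode arbitrary graphs of comparable size.

Our starting point is the work of Grochow \& Levet \cite{GL} on pebble games for groups without Abelian normal subgroups. The socle of such a group may have $\Theta(\log n)$ simple factors, and Spoiler cannot afford a pebble for each. Their solution is to pebble products of generators, taken across all the factors, and then to recover individual components using elements of weight one. They use this to identify a group. We use it to compute: one quantified variable stores $\Theta(\log n)$ independent bits, and elements of weight one read them. This works in the powers of any non-Abelian group, simple or not. We then show that in bounded exponent it is the only source of hardness.

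\medskip\noindent\textbf{Main Results.} The \emph{commuting probability} $\cp(G)$ is the probability that two independent uniform elements of $G$ commute. We write ETH for the Exponential Time Hypothesis.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a class of finite groups closed under subgroups and quotients. Suppose that $\mathcal C$ has bounded exponent or is closed under direct products. If $\inf_{G\in\mathcal C}\cp(G)>0$, then first-order model checking on $\mathcal C$ is FPT. Otherwise it is not FPT, unless ETH fails.
\end{theorem}

A class closed under products is therefore tractable precisely when it consists of Abelian groups. The algorithm needs no closure assumptions.

\begin{theorem}\label{thm:alg}
There is a computable function $f$ such that a sentence $\varphi$ of quantifier rank $k$ can be evaluated on a group $G$ of order $n$ in time $f(k,\lceil1/\cp(G)\rceil)\cdot(|\varphi|n)^{O(1)}$. This holds even if $\varphi$ has counting quantifiers.
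\end{theorem}

On the hard side, brute force is optimal up to a constant factor in the exponent.

\begin{theorem}\label{thm:hard}
Assume ETH. Let $\mathcal C$ be either the class of subgroups of direct powers of a fixed non-Abelian finite group, or the class of groups without Abelian normal subgroups. There is $\delta>0$ such that, for every large $k$, some first-order sentence with $k+O(1)$ variables cannot be evaluated on $\mathcal C$ in time $O(n^{\delta k})$.
\end{theorem}

The two are joined by an unconditional structure theorem (Thm.~\ref{thm:structure}). A group of bounded exponent and small commuting probability has a section that is a direct product of many non-Abelian groups.

\begin{remark}
Some hypothesis is needed for the lower bounds, since model checking lies in $\mathsf{PSPACE}$. For graphs one usually proves $\mathsf{W}[1]$-hardness. Prop.~\ref{prop:w1} gives evidence that model checking on groups is \emph{not} $\mathsf{W}[1]$-hard, which is why we work with ETH.
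\end{remark}

\noindent\textbf{Further Related Work.} Ershov \cite{Ershov} and Zamyatin \cite{Zam} showed that non-Abelian varieties of groups have undecidable theories. The product-closed case of Thm.~\ref{thm:main} is a complexity-theoretic counterpart. The groups in our reduction are built from linear codes, a device familiar from isomorphism testing \cite{BCGQ,QST,GJL}. Splitting a formula into blocks is standard in lower bounds under ETH \cite{CHKX}.

Our algorithm extends quantifier elimination for modules \cite{Baur}, which underlies \cite{BM}, from cosets to quadratic functions on cosets. It rests on the behavior of quadratic exponential sums under partial summation, which is also used in counting complexity \cite{CCLL} and in the simulation of normalizer circuits \cite{VdN}. The equidistribution argument in Lem.~\ref{lem:class2} follows work on analytic rank \cite{Lovett,KZ}.

The descriptive complexity of finite groups has mostly been studied with a view to isomorphism \cite{BS,GL,GJL}, and recent work gives circuit upper and lower bounds for that problem \cite{GKL}. Those results do not bound the cost of evaluating a given sentence. Indeed, groups without Abelian normal subgroups have a polynomial-time isomorphism test \cite{BCQ}, yet they fall under Thm.~\ref{thm:hard}.

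\section{Preliminaries}

All groups are finite and are given by their multiplication tables. We view a group as a structure with the relation $xy=z$, and treat other terms as abbreviations. When discussing a class $\mathcal C$, the input is promised to lie in $\mathcal C$. A \emph{section} is a quotient of a subgroup. We write $[x,y]=x^{-1}y^{-1}xy$, $G'=[G,G]$, $G^{(i)}$ for the derived series, and $\gamma_i(G)$ for the lower central series.

We use ETH in the form given by the Sparsification Lemma \cite{IPZ}: there is $s>0$ such that satisfiability of 3-CNFs with $L$ variables and clauses in total cannot be decided in time $O(2^{sL})$.

The number $\cp(G)|G|$ is the number of conjugacy classes of $G$. Commuting probability is multiplicative on direct products. For $H\le G$ and $B\trianglelefteq G$ we have
\begin{equation}\label{eq:cp}
\cp(G)\ge \cp(H)/[G:H]^2,\qquad \cp(G)\ge\cp(G/B)/|B|.
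\end{equation}
The next lemma is due to P.~M.~Neumann. We recall its proof, as we need the subgroup to be characteristic and computable.

\begin{lemma}[cf.\ \cite{Neumann}]\label{lem:neumann}
If $\cp(G)\ge\varepsilon$, then $G$ has a characteristic subgroup $N$ of nilpotency class at most $2$ such that $[G:N]$ and $|N'|$ are bounded by a computable function of $\varepsilon$. It can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $X$ be the set of elements with at most $2/\varepsilon$ conjugates, and let $N_0=\langle X\rangle$. Since $\cp(G)\le |X|/|G|+\varepsilon/2$, we have $|X|\ge\varepsilon|G|/2$. The prefixes of lengths $0,3,6,\dots$ of a shortest word over $X$ give disjoint translates of $X$. So each element of $N_0$ is a product of at most $6/\varepsilon$ elements of $X$, and has at most $(2/\varepsilon)^{6/\varepsilon}$ conjugates. A bound on the sizes of conjugacy classes gives an explicit bound on the order of the derived subgroup \cite{Wiegold}. Thus $|N_0'|$ is bounded, and we take $N=C_{N_0}(N_0')$.
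\end{proof}

\section{A Weisfeiler--Leman-style coloring for groups with large commuting probability}

In this section we prove Thm.~\ref{thm:alg}. We construct a coloring of tuples that has few colors, determines the truth of formulas, and can be evaluated on any given tuple without listing the others.

Let $N$ be given by Lem.~\ref{lem:neumann} with $\varepsilon=\cp(G)$. Put $K=N'$ and $M=|K|$, and fix a transversal $T$ of $N$ in $G$. Every element of $G$ is uniquely $tx$ with $t\in T$ and $x\in N$.

A map $f$ from a coset $v+H$ in an Abelian group to another Abelian group is \emph{quadratic} if
\[
B(h,h')=f(v+h+h')-f(v+h)-f(v+h')+f(v)
\]
is bi-additive on $H$. The form $B$ is then symmetric and independent of the base point $v$. Quadratic maps are closed under sums, restriction to cosets, and composition with homomorphisms.

\begin{lemma}\label{lem:linearize}
In polynomial time we can equip the set $N$ with the structure of an Abelian group $(A,+)$, having $K$ as a subgroup, so that the following holds. Let $t,t'\in T$ and write $tt'=t''c$ with $t''\in T$ and $c\in N$. There is a quadratic map $P_{t,t'}\colon A^3\to A$, affine modulo $K$, such that
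\[
(tx)(t'x')=t''x''\iff P_{t,t'}(x,x',x'')=0.
\]
\end{lemma}

\begin{proof}
Decompose $N/K$ into cyclic factors generated by the images of $e_1,\dots,e_d\in N$, and let $x_i$ denote the coordinates of $xK$. Put $\beta(x,y)=\prod_{i<j}[e_i,e_j]^{x_iy_j}$. As $K$ is central in $N$, this is a well-defined bimultiplicative map $N/K\times N/K\to K$, and $\beta(x,y)\beta(y,x)^{-1}=[x,y]$. Hence $x+y:=xy\,\beta(x,y)^{-1}$ is an Abelian group law. It agrees with multiplication modulo $K$, and also when one argument lies in $K$. So $xy=x+y+\beta(x,y)$.

Let $\sigma(x)=t'^{-1}xt'$. Then $\sigma$ is additive modulo $K$, and it is quadratic because
\[
\sigma(x+y)-\sigma(x)-\sigma(y)=\beta(\sigma x,\sigma y)-\sigma\beta(x,y).
\]
We have $(tx)(t'x')=t''\,c\,\sigma(x)\,x'$. So we may take
\[
P_{t,t'}=c+\sigma x+x'+\beta(c,\sigma x)+\beta(c,x')+\beta(\sigma x,x')-x''.\qedhere
\]
\end{proof}

\begin{definition}
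Let $\omega=e^{2\pi i/M}$. A \emph{phase} on $A^j$ is either the zero function, or a function that equals $\omega^f$ on a coset $v+H$ and vanishes elsewhere, where $f\colon v+H\to\Z/M$ is quadratic.
\end{definition}

We store a phase as $v$, a list of $O(j\log n)$ generators $h_a$ of $H$, and the values of $f$ at the points $v$, $v+h_a$ and $v+h_a+h_b$. These determine $B$, and
\[
f\Bigl(v+\sum_a \lambda_ah_a\Bigr)=f(v)+\sum_a\lambda_a\bigl(f(v+h_a)-f(v)\bigr)+\sum_a\binom{\lambda_a}{2}B(h_a,h_a)+\sum_{a<b}\lambda_a\lambda_bB(h_a,h_b).
\]
After decomposing $A$ into cyclic groups, membership, intersections of cosets, kernels and preimages in $A^j$ are all systems of linear congruences. They can be solved in time polynomial in $j$ and $n$ \cite{KB}. In particular, we can evaluate a phase, and we can compute the product of two phases, which is again a phase.

\begin{lemma}[Summation Lemma]\label{lem:sum}
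Given a phase $\theta$ on $A^{j+1}$, we can compute in polynomial time a phase $\theta^*$ on $A^j$ such that, for some constant $\lambda\in\mathbb C$,
\[
\sum_{y\in A}\theta(\bar x,y)=\lambda\,\theta^*(\bar x)\qquad\text{for all }\bar x\in A^j.
\]
\end{lemma}

\begin{proof}
Write $S(\bar x)$ for the sum, and $\pi\colon A^{j+1}\to A^j$ for the projection. We may assume that $\theta=\omega^f$ on $v+H$. Put
\[
H_0=H\cap\ker\pi,\qquad H_1=\{h\in H: B(h,H_0)=0\},\qquad R=H_0\cap H_1.
\]
For $z\in v+H$ and $y\in H_0$, let $f_z(y)=f(z+y)-f(z)$. Then $f_{z+h}=f_z+B(h,\cdot)$ for $h\in H$, and
\[
S(\pi z)=\omega^{f(z)}\sum_{y\in H_0}\omega^{f_z(y)}.
\]
For $y\in H_0$ and $y'\in R$ we have $f_z(y+y')=f_z(y)+f_z(y')$. So $S(\pi z)=0$ unless $f_z$ vanishes on $R$, in which case we call $z$ \emph{good}. If no point is good, take $\theta^*=0$. Otherwise fix a good point $z_0$.

Suppose that $z=z_0+h$ is good. Then $B(h,R)=0$. The map $y\mapsto B(y,\cdot)$ embeds $H_0/R$ in $\operatorname{Hom}(H_0/R,\Z/M)$, and it is onto because the latter group has at most $|H_0/R|$ elements. Hence $B(h,\cdot)=B(y,\cdot)$ on $H_0$ for some $y\in H_0$. Now $z-y\in z_0+H_1$ and $\pi(z-y)=\pi z$. So $S$ vanishes outside $\pi(z_0+H_1)$.

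For $z\in z_0+H_1$ we have $f_z=f_{z_0}$. Thus $S(\pi z)=\lambda\omega^{f(z)}$, where $\lambda=\sum_{y\in H_0}\omega^{f_{z_0}(y)}$. Moreover, on $z_0+H_1$ the map $f$ is constant on cosets of $R=H_1\cap\ker\pi$. It therefore descends to a quadratic map on $\pi(z_0+H_1)$, which defines $\theta^*$.

The subgroups $H_0,H_1,R$ are kernels. Goodness of $v+h$ is a linear condition on $h$, to be checked on generators of $R$. Values of $\theta^*$ are found by lifting to $z_0+H_1$. All of these are linear systems.
\end{proof}

\begin{definition}[The coloring]
Fix $k$. For $j\le k$, let $\Psi_j$ be the following list of phases on $A^j$, where $a,b,c$ range over $\{1,\dots,j\}$.
\begin{itemize}
\item The indicator of $x_a=x_b$.
\item For $t,t'\in T$ and each character $\chi$ of $K$, the function equal to $\chi(P_{t,t'}(x_a,x_b,x_c))$ where $P_{t,t'}(x_a,x_b,x_c)\in K$, and to zero elsewhere.
\end{itemize}
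Put $\Phi_k=\Psi_k$. For $j<k$, let $\Phi_j$ consist of $\Psi_j$ together with the phases $\theta^*$, for all monomials $\theta$ in the members of $\Phi_{j+1}$ with exponents in $\{0,\dots,M\}$. The \emph{color} of $(t_1x_1,\dots,t_jx_j)\in G^j$ consists of $(t_1,\dots,t_j)$ and the values $\theta(x_1,\dots,x_j)$ for $\theta\in\Phi_j$.
\end{definition}

The members of $\Psi_j$ are phases by Lem.~\ref{lem:linearize}. The lengths of the lists, and hence the number of colors, are bounded by a computable function of $k$, $|T|$ and $M$.

\begin{lemma}\label{lem:color}
Two $j$-tuples of the same color satisfy the same atomic formulas. If $j<k$, they also have the same number of one-element extensions of each color.
\end{lemma}

\begin{proof}
The first claim follows from Lem.~\ref{lem:linearize}, since $P_{t,t'}(x_a,x_b,x_c)=0$ exactly when the corresponding phases all equal $1$.

Each phase takes values in a fixed set of $M+1$ complex numbers. By Lagrange interpolation, the indicator of any prescribed list of values of $\Phi_{j+1}$ is a linear combination of the monomials $\theta$ above. Sum over the last coordinate and apply Lem.~\ref{lem:sum}. The number of $y$ for which $(\bar x,y)$ has the prescribed values is then a fixed linear combination of the $\theta^*(\bar x)$. These are recorded in the color. The last $T$-coordinate can be chosen independently of $y$, which gives the second claim.
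\end{proof}

In the language of \cite{Hella}, Duplicator survives $k-j$ rounds of the $1$-ary bijective game by preserving colors.

\begin{proof}[Proof of Thm.~\ref{thm:alg}]
By Lem.~\ref{lem:color} and induction, $j$-tuples of the same color satisfy the same formulas of quantifier rank at most $k-j$, with or without counting.

Compute the lists $\Phi_j$ and evaluate $\varphi$ recursively. A subformula under $j$ quantifiers is evaluated at a $j$-tuple. On reaching a quantifier, color the $n$ extensions of the current tuple and recurse on one extension of each color that occurs. The answers, together with the sizes of the color classes, decide the quantifier. The recursion passes through at most $k$ nested quantifiers, and at each it branches at most as many ways as there are colors. By Lem.~\ref{lem:neumann}, $|T|$ and $M$ are bounded in terms of $\cp(G)$. This gives the stated time.
\end{proof}

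\section{Model Checking on Subgroups of Direct Powers}

We now prove Thm.~\ref{thm:hard}. Constants in this section depend only on the fixed non-Abelian group $F$, and a subscript $k$ allows dependence on $k$.

\subsection{Preliminaries}

Passing to a subgroup, we may assume that every proper subgroup of $F$ is Abelian. Such groups are solvable \cite{MM}. So $F$ has an Abelian normal subgroup $U$ of prime index $r$, and we identify $F/U$ with $\F_r$. The center $Z=Z(F)$ is a proper subgroup of $U$. Since any $g\in F\setminus U$ generates $F$ together with $U$,
\begin{equation}\label{eq:comm}
[a,g]=1\iff a\in Z\qquad(a\in U,\ g\in F\setminus U).
\end{equation}

\begin{definition}
Let $W$ be a finite set of \emph{rows}. Let $c_1,\dots,c_m\in\F_r^W$ be a list of nonzero $0/1$ vectors, called \emph{columns}, in which every unit vector occurs at least $r$ times. Define
\[
G=\{g\in F^m:\text{ there is }x\in\F_r^W\text{ with }g_iU=x\cdot c_i\text{ for all }i\}.
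\]
The vector $x=x(g)$ is unique, and $g\mapsto x(g)$ is a homomorphism onto $\F_r^W$ with kernel $U^m$. We say that $g$ \emph{hits} a column $c$ if $x(g)\cdot c\ne0$. The \emph{columns of} $a\in U^m$ are the vectors $c_i$ with $a_i\notin Z$, and the \emph{weight} of $a$ is the number of distinct such vectors.
\end{definition}

The next lemma plays the role of the Weight Lemma of \cite{GL}.

\begin{lemma}\label{lem:weight}
An element of $G$ has exactly $r$ conjugates if and only if it lies in $U^m$ and has weight one. Let $a$ be such an element, with column $c$, and suppose that $c$ occurs $t$ times in the list.
\begin{enumerate}
\item[(a)] An element $g$ hits $c$ if and only if $[a,g]\neq1$.
\item[(b)] The elements of weight one with centralizer $C_G(a)$ are those with column $c$. They form exactly $|U/Z|^t-1$ cosets of $Z(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, an element $a\in U^m$ commutes with $g$ if and only if $g$ hits no column of $a$. This gives (a). It also shows that $a$ has $r^d$ conjugates, where $d$ is the dimension of the span of its columns. Distinct nonzero $0/1$ vectors are not proportional, so $d=1$ exactly when $a$ has weight one.

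If $g\notin U^m$, then $g$ hits a unit vector, so $g_i\notin U$ for at least $r$ indices $i$. Hence $g$ has at least $|U/Z|^r>r$ conjugates under $U^m$. This proves the first assertion and shows that $Z(G)=Z^m$. Part (b) follows, since non-proportional columns define different hyperplanes.
\end{proof}

So formulas with $O(1)$ variables can quantify over the distinct columns, represented by elements of weight one up to equality of centralizers. They can say that $g$ hits a column. They can also say that a column occurs exactly $t$ times, for any $t\le r+2$. No parameters are needed.

\subsection{Main Results}

\begin{proposition}\label{prop:reduction}
For each $k$ there is a sentence $\varphi_k$ with $k+O(1)$ variables that has the following property. Given a 3-CNF $\psi$ with $L$ variables and clauses in total, we can construct in polynomial time the columns of a group $G\le F^m$, with $m=O(L/k)+O_k(1)$, such that $G\models\varphi_k$ if and only if $\psi$ is satisfiable.
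\end{proposition}

\begin{proof}
We may assume that no clause is empty. Let $D=\lceil L/k\rceil$. Name the variables $z_{i,\alpha}$, with $i\le D$ and $\alpha\le k$. Split the clauses into at most $D$ nonempty blocks of at most $k$ clauses each.

Let $i_1<\dots<i_\ell$ be the first indices of the variables occurring in a block, so that $\ell\le3k$. The \emph{pattern} of the block is the CNF obtained by renaming each $z_{i_h,\alpha}$ as $y_{h,\alpha}$. List all possible patterns as $\pi_1,\dots,\pi_u$. This list depends only on $k$.

The rows are $-1,0,1,\dots,u+D$, with unit vectors $e_w$. We use three types of columns.
\begin{enumerate}
\item Each $e_w$, repeated $r$ times.
\item Each sum $e_{-1}+e_0+\dots+e_w$ with $w\ge0$, repeated $r+1$ times.
\item For a block with pattern $\pi_j$ and indices $i_1,\dots,i_\ell$, the vector $e_j+e_{u+i_1}+\dots+e_{u+i_\ell}$. Each distinct vector of this form is repeated $r+2$ times.
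\end{enumerate}
No vector has two types, and $m\le3(r+2)(D+u+2)$. By Lem.~\ref{lem:weight}, the types are definable. We identify the rows with the columns of type 1.

The statement ``column $c$ has a $1$ in row $w$'' is definable. It says that some $g$ hits both $c$ and $e_w$, and hits no other column of type 1. Write $w\prec w'$ if some column of type 2 has a $1$ in row $w$ but not in row $w'$. This is the natural order on rows, except that $-1$ and $0$ are tied.

The existence of a $\prec$-chain of a given length below $w$ can be expressed by reusing two variables. So, with $O(1)$ variables independently of $k$, we can express ``$w$ is row $j$'' for each $1\le j\le u$. In the same way we can express ``$w$ is the $h$-th row greater than $u$ in which $c$ has a $1$.''

Let $\varphi_k$ assert that there are $g_1,\dots,g_k$ such that the following holds for every column $c$ of type 3 and every $1\le j\le u$. If $c$ has a $1$ in row $j$, then $\pi_j$ is true when $y_{h,\alpha}$ is read as
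\begin{center}
``$g_\alpha$ hits $e_w$, where $w$ is the $h$-th row greater than $u$ in which $c$ has a $1$.''
\end{center}
This sentence has $k+O(1)$ variables and does not depend on $\psi$.

A tuple $(g_1,\dots,g_k)$ defines the assignment in which $z_{i,\alpha}$ is true if and only if $g_\alpha$ hits $e_{u+i}$. Every assignment arises, since $g\mapsto x(g)$ is onto. The tuple witnesses $\varphi_k$ exactly when its assignment satisfies every block.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:hard}]
The group in Prop.~\ref{prop:reduction} has order $O_k(2^{cL/k})$ for a constant $c$, and its table can be written in time $O_k(2^{O(L/k)})$. Let $s$ be the constant of ETH and put $\delta=s/(2c)$. If $\varphi_k$ could be evaluated in time $O(n^{\delta k})$, then we could decide $\psi$ in time $O_k(2^{sL/2}+2^{O(L/k)})$. For large $k$ this contradicts ETH.

For groups without Abelian normal subgroups, take $F$ to be dihedral of order $8$. Then $G\le F^m$ has exponent dividing $4$ and acts faithfully on $4m$ points. Let $\widehat G=B\rtimes G$, where $B=A_5^{4m}$ and $G$ permutes the factors. An Abelian normal subgroup of $\widehat G$ meets $B$ trivially, so it centralizes $B$, and so it is trivial.

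In $A_5$, elements of odd order are fourth powers, and each involution is a product of two $3$-cycles. Hence $B=\{x^4y^4:x,y\in\widehat G\}$. Reading every atomic formula of $\varphi_k$ modulo this definable subgroup costs $O(1)$ further variables. The resulting sentence holds in $\widehat G$ if and only if $G\models\varphi_k$. Since $|\widehat G|=2^{O(m)}$, the preceding argument applies.
\end{proof}

We close this section with the evidence against $\mathsf W[1]$-hardness. The proof is the covering argument of Fortnow \& Santhanam \cite{FS}.

\begin{proposition}\label{prop:w1}
Suppose that \textsc{Clique} has an FPT many-one reduction to model checking on finite groups. Then, for every $\varepsilon>0$, unsatisfiability of 3-CNFs with $L$ variables and clauses in total has nondeterministic circuits of size $O(2^{\varepsilon L})$.
\end{proposition}

\begin{proof}
Fix $k\ge2$. Given an $n$-tuple of $n$-vertex graphs, apply the reduction to their disjoint union with parameter $k$. Call the isomorphism type of the resulting group, together with the sentence, the \emph{outcome}. By \cite{Pyber} there are $2^{O_k(\log^3n)}$ outcomes, which is at most $2^n$ for large $n$.

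Let $S$ be any nonempty set of $n$-vertex graphs without $k$-cliques. Some outcome arises from at least $(|S|/2)^n$ tuples in $S^n$, and these tuples involve at least half of $S$. Removing the graphs involved and repeating, we find at most $n^2$ outcomes, all no-instances, such that every $n$-vertex graph without a $k$-clique occurs in a tuple with one of these outcomes.

Hard-wire one instance for each of these outcomes. To certify that a graph has no $k$-clique, guess a tuple containing it, run the reduction, and guess an isomorphism to a hard-wired instance with the same sentence. This gives circuits of size $O_k(n^c)$, with $c$ independent of $k$.

Finally, split a 3-CNF into $k$ blocks of clauses. Take the satisfying assignments of the blocks as vertices, and join consistent assignments of different blocks. This graph has $O_k(2^{3L/k})$ vertices, and it has a $k$-clique if and only if the formula is satisfiable. Take $k\geq3c/\varepsilon$.
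\end{proof}

\section{Commuting Probability in Bounded Exponent}

It remains to show that, in bounded exponent, every class not covered by Thm.~\ref{thm:alg} is covered by Thm.~\ref{thm:hard}.

\subsection{Preliminaries}

\begin{definition}
The \emph{product width} $\pw(G)$ is the largest $m$ such that $G$ has a section $F_1\times\dots\times F_m$ with every $F_i$ non-Abelian.
\end{definition}

Fix $e$ and $w$. Through Thm.~\ref{thm:structure}, the groups under study have exponent dividing $e$ and product width at most $w$. Both conditions pass to sections. A quantity is \emph{bounded} if it is bounded in terms of $e$ and $w$. We use two published results.
\begin{itemize}
\item If $H\trianglelefteq P$ and both $H$ and $P/H'$ are nilpotent, then $P$ is nilpotent, of class bounded in terms of their classes (P.~Hall \cite{Hall}).
\item Only finitely many finite simple groups have exponent dividing $e$. This depends on the classification of finite simple groups (see \cite{Jones}).
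\end{itemize}

\begin{lemma}\label{lem:commuting}
Let $F_1,\dots,F_L\le G$ be pairwise commuting subgroups of order at most $s$, with pairwise distinct derived subgroups. Then $L$ is bounded in terms of $s$ and $w$.
\end{lemma}

\begin{proof}
We may assume that $G=F_1\cdots F_L$, so that each $Z_i=Z(F_i)$ is central in $G$. We build central subgroups $1=B_0\le B_1\le\cdots$. Call $i$ \emph{live at step $t$} if $F_i'\not\le B_t$. Choose a maximal set $I_t$ of live indices such that the images of the $Z_i$, $i\in I_t$, generate their direct product in $G/B_t$. Put $B_{t+1}=B_t\prod_{i\in I_t}Z_i$.

Suppose that $\prod_{i\in I_t}f_i\in B_t$ with $f_i\in F_i$. Then $f_i$ centralizes $F_i$, so $f_i\in Z_i$, and so $f_i\in B_t$. Hence the non-Abelian groups $F_iB_t/B_t$, $i\in I_t$, also generate their direct product. This gives $|I_t|\le w$, and therefore $|B_s|\le s^{sw}$.

If $i\notin I_t$ is live at step $t$, then maximality gives $Z_i\cap B_{t+1}>Z_i\cap B_t$. This cannot happen $s$ times. So every index either lies in $I_0\cup\dots\cup I_{s-1}$ or satisfies $F_i'\le B_s$. The $F_i'$ are distinct, so $L\le sw+2^{|B_s|}$.
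\end{proof}

\subsection{Main Results}

We begin with $p$-groups of class two, and then remove the restriction on the class.

\begin{lemma}\label{lem:class2}
If $P$ is a $p$-group of class at most $2$, then $1/\cp(P)$ is bounded.
\end{lemma}

\begin{proof}
Suppose first that $P'$ has exponent dividing $p$, and write it additively. Choose elements $x_1,\dots,x_{2L}\in P$ and linear maps $\chi_1,\dots,\chi_L\colon P'\to\F_p$, uniformly and independently. Consider the random vector
\[
v=\bigl(\chi_l([x_i,x_j])\bigr)_{i<j,\;l}\in\F_p^{R},\qquad R=L\binom{2L}2.
\]
Let $\zeta$ be a primitive $p$-th root of unity. We claim that $|\mathbb E\,\zeta^{c\cdot v}|\le\cp(P)$ for every nonzero $c\in\F_p^R$.

Pick $(i,j,l)$ with $c_0=c_{ijl}\neq0$, and fix all the random choices except $x=x_i$, $y=x_j$ and $\chi_l$. Averaging over $\chi_l$ bounds the absolute value of the expectation by
\[
\Pr_{x,y}\bigl[\,c_0[x,y]+\lambda(x)+\mu(y)+a=0\,\bigr],
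\]
for some homomorphisms $\lambda,\mu\colon P\to P'$ and some $a\in P'$. A homomorphism takes no value more often than it takes $0$. Applying this in $y$, the probability is at most $\Pr[c_0[x,y]+\mu(y)=0]$. Applying it in $x$, that is at most $\Pr[c_0[x,y]=0]=\cp(P)$. This proves the claim.

If $\cp(P)<p^{-R}$, then by Fourier inversion $v$ takes every value in $\F_p^R$. In particular, we can arrange that $\chi_l([x_{2l-1},x_{2l}])=1$ for all $l$, while all other entries vanish. Modulo $\bigcap_l\ker\chi_l$, the subgroups $\langle x_{2l-1},x_{2l}\rangle$ then commute pairwise, have order at most $e^3$, and have distinct derived subgroups. By Lem.~\ref{lem:commuting}, $L$ is bounded. Taking $L$ just above this bound gives $\cp(P)\ge p^{-R}$.

Now let $P'$ have exponent $p^a$ with $a\ge2$. Apply the first case and Lem.~\ref{lem:neumann} to $P/(P')^p$. We obtain $N\le P$ of bounded index such that $N'$ has bounded order modulo $(P')^p$. So $N'\le B(P')^p$ for some $B\le N'$ with boundedly many generators. The subgroup $B$ is central and has bounded order, and $(N/B)'$ has exponent dividing $p^{a-1}$. The result follows by induction on $a$ and \eqref{eq:cp}.
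\end{proof}

\begin{lemma}\label{lem:classc}
If $P$ is a $p$-group of class $c$, then $1/\cp(P)$ is bounded in terms of $c$, $e$ and $w$.
\end{lemma}

\begin{proof}
Let $Z=Z(P)$. By induction on $c$ and Lem.~\ref{lem:neumann}, there is $N\ge Z$ of bounded index such that $b=|(N/Z)'|$ is bounded. Choose at most $b$ commutators $[x_j,y_j]$, with $x_j,y_j\in N$, that generate $N'$ modulo $Z$. Let $C$ consist of the elements of $N$ that commute with all $x_j$ and $y_j$ modulo $Z$. Conjugacy classes of $N/Z$ have size at most $b$, so $[N:C]\le b^{2b}$.

Conjugation by an element of $C$ multiplies $x_j$ and $y_j$ by central elements, so it fixes $[x_j,y_j]$. Thus $C$ centralizes $N'$, and so has class at most $2$. Apply Lem.~\ref{lem:class2} and \eqref{eq:cp}.
\end{proof}

\begin{lemma}\label{lem:metabelian}
If $P$ is a metabelian $p$-group, then its class is bounded.
\end{lemma}

\begin{proof}
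Let $p^a$ be the exponent of $P$. View $V=P'$ as a module over the commutative ring $\Lambda=(\Z/p^a)[P/P']$. The augmentation ideal $I$ is nilpotent, and $VI^j=\gamma_{j+2}(P)$.

The group $P/VI^4$ has class at most $5$. By Lems.~\ref{lem:classc} and~\ref{lem:neumann}, there is $N\trianglelefteq P$ of bounded index with $\gamma_3(N)\le VI^4$. Let $J$ be the ideal generated by the elements $x-1$, $x\in N$. Since $[V,N]\le N$, we have $VJ^3\le\gamma_3(N)\le VI^4$.

Let $J_0$ be the ideal generated by the elements $t-1$, for $t$ in a transversal of $N$. Then $I=J+J_0$, and so
\[
VI^3\le VJ^3+VJ_0\le VI^4+VJ_0.
\]
Iterating and using the nilpotency of $I$ gives $VI^3\le VJ_0$. By commutativity, $VI^{3j}\le VJ_0^{\,j}$ for all $j$.

The transversal generates a subgroup of $P/P'$ of bounded order. The group ring of that subgroup over $\Z/p^a$ has bounded size, and its augmentation ideal is nilpotent and generates $J_0$. Hence $J_0^{\,j}=0$ for some bounded $j$.
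\end{proof}

\begin{proposition}\label{prop:pgroups}
If $P$ is any $p$-group, then $1/\cp(P)$ is bounded.
\end{proposition}

\begin{proof}
Apply Hall's theorem with $H=P'$. By Lem.~\ref{lem:metabelian} and induction, the class of $P$ is bounded in terms of its derived length. By Lem.~\ref{lem:classc}, it now suffices to bound the derived length.

The same reasoning, with Lem.~\ref{lem:neumann}, gives a bounded $b$ with the following property. Every section $R$ of $P$ of derived length at most $3$ has a characteristic subgroup $N$ with $[R:N]\le b$ and $|N'|\le b$. Put $t=b!$. Whenever $P$ acts on a group of order at most $b$, it does so through a solvable quotient of order at most $t$, so $P^{(t)}$ acts trivially.

Take $R=P^{(t)}/P^{(t+3)}$. The group $P$ acts on $R/N$, and $P^{(t)}$ acts trivially, so $R/N$ is Abelian. Hence $R''\le N'$ has order at most $b$. Therefore $P^{(t)}$ also centralizes $R''=P^{(t+2)}/P^{(t+3)}$. For $H=P^{(t+1)}$, this gives
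\[
\gamma_3(H)=[H',H]\le H''\le\gamma_4(H).
\]
As $H$ is nilpotent, $\gamma_3(H)=1$. Thus $P^{(t+3)}=H''=1$.
\end{proof}

\begin{theorem}\label{thm:structure}
For all $e$ and $w$ there is $\varepsilon>0$ such that every finite group $G$ of exponent dividing $e$ with $\pw(G)\le w$ satisfies $\cp(G)\ge\varepsilon$.
\end{theorem}

\begin{proof}
The quotient of $G$ by its solvable radical embeds in the automorphism group of its own socle. That socle is a product of at most $w$ non-Abelian simple groups, each of bounded order. So the radical has bounded index, and by \eqref{eq:cp} we may assume that $G$ is solvable.

Let $S$ be the Fitting subgroup of $G$. It is a direct product of boundedly many Sylow subgroups, so $1/\cp(S)$ is bounded by Prop.~\ref{prop:pgroups}. It remains to bound $|G/S|$. The Fitting subgroup of $G/S$ contains its own centralizer, so it suffices to bound $Q=O_q(G/S)$ for each prime $q$. A maximal Abelian normal subgroup of $Q$ is self-centralizing, and the exponent is bounded. So it suffices to bound the rank $\rho$ of an elementary Abelian subgroup $E\le Q$.

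Let $X$ be the preimage of $Q$ in $G$, and let $V=O_{q'}(S)$. Then $X=V\rtimes Q_0$ for a Sylow $q$-subgroup $Q_0$ of $X$, and $C_{Q_0}(V)=O_q(X)=O_q(G)$. Thus $X/O_q(G)\cong V\rtimes Q$ with $Q$ acting faithfully. By coprimality, $E$ acts faithfully on the Frattini quotient of $V$, which is a direct sum of irreducible $E$-modules.

The kernel of each summand has index at most $q$ in $E$. So we can choose $\rho$ summands $V_1,\dots,V_\rho$ whose kernels have index $q$ and intersect trivially. Then
\[
(V_1\oplus\dots\oplus V_\rho)\rtimes E\;\cong\;\prod_{i=1}^{\rho}(V_i\rtimes C_q)
\]
is a section of $G$ with $\rho$ non-Abelian factors. Hence $\rho\le w$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
If $\inf_{G\in\mathcal C}\cp(G)>0$, apply Thm.~\ref{thm:alg}. Suppose that the infimum is $0$. We claim that, for some non-Abelian $F$, the class $\mathcal C$ contains $F^m$ for every $m$. This is immediate if $\mathcal C$ is closed under products.

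Otherwise, all members of $\mathcal C$ have exponent dividing some $e$. By Thm.~\ref{thm:structure}, $\mathcal C$ contains direct products of arbitrarily many non-Abelian groups. Passing to subgroups, we may take every factor to be minimal non-Abelian. Such a factor is $2$-generated and has an Abelian normal subgroup of prime index $r\le e$. That subgroup has at most $r+1$ generators, so the factor has order at most $e^{e+2}$. Only finitely many isomorphism types occur, and the claim follows by the pigeonhole principle.

Thus $\mathcal C$ contains all subgroups of powers of $F$. An FPT algorithm would evaluate each fixed sentence in time $O(n^c)$, for a single constant $c$. Under ETH, this contradicts Thm.~\ref{thm:hard}.
\end{proof}

\section{Conclusion}

Assuming ETH, first-order model checking on finite groups is not fixed-parameter tractable. For section-closed classes of bounded exponent, and for those closed under products, commuting probability marks the exact boundary. Several cases lie outside our results.

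\begin{question}
Which section-closed classes of unbounded exponent are tractable? Is model checking FPT on metacyclic groups?
\end{question}

We expect a different boundary here. The Heisenberg groups over $\F_p$ have commuting probability tending to $0$, but they are uniformly interpretable in prime fields, where the methods of Ax \cite{Ax} apply.

\begin{question}
What happens for classes of bounded exponent that are closed under subgroups but not under quotients?
\end{question}

\begin{question}
The function $f$ obtained in Thm.~\ref{thm:alg} is a tower of exponentials in the quantifier rank. Can it be made elementary?
\end{question}

\begin{question}
Is there an analogue of Thm.~\ref{thm:main} for finite rings, or for finite algebras with a Mal'cev term?
\end{question}

\end{document}
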